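\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\Rank}{\textnormal{Rank}}
\newcommand{\soc}{\textnormal{soc}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\PSL}{\textnormal{PSL}}
\newcommand{\PSU}{\textnormal{PSU}}
\newcommand{\Sp}{\textnormal{Sp}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\def\la{\lambda}
\def\eps{\varepsilon}
\let\leq=\leqslant
\let\geq=\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
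\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Flag-transitive point-imprimitive designs]{A near-quadratic bound on the block size of flag-transitive point-imprimitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devillers and Praeger proved that a $2$-$(v,k,\la)$ design with a flag-transitive, point-imprimitive group of automorphisms has $k=O(\la^3)$ and $v=O(\la^6)$, and they asked for better polynomial bounds. We prove that $k\leq\la^{2+o(1)}$ and $v\leq\la^{3+o(1)}$. These exponents were previously known for symmetric designs. We count, one orbital at a time, in the groups induced on a class and on the set of classes. We then show that a primitive group of large degree $n$, whose non-trivial subdegrees have a common divisor at least $n^{1/2+\eps}$, is affine or $2$-transitive.
\end{abstract}

\maketitle

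\section{Introduction}\label{intro}

A \emph{$2$-$(v,k,\la)$ design} $\D=(\PP,\B)$ consists of a set $\PP$ of $v$ points and a set $\B$ of $k$-subsets of $\PP$, the blocks, with every two points in exactly $\la$ blocks. We always assume that $2<k<v$. The number $b$ of blocks and the number $r$ of blocks on a point satisfy
\begin{equation}\label{eq:basic}
r(k-1)=\la(v-1),\qquad bk=vr,\qquad r\geq k,
\end{equation}
the last being Fisher's inequality. The design is \emph{symmetric} if $r=k$. A group $G\leq\Aut(\D)$ is \emph{flag-transitive} if it is transitive on incident point-block pairs. It is \emph{point-imprimitive} if it also preserves a partition $\C$ of $\PP$ into $d\geq2$ classes of size $c\geq 2$.

Higman and McLaughlin \cite{HM} showed in 1961 that no group has both properties when $\la=1$. Examples do occur for larger $\la$, but Davies \cite{Dav} proved in 1987 that there are only finitely many for each $\la$. Cameron and Praeger \cite{CP} added that $v\leq(k-2)^2$. The first explicit form of Davies' theorem is the following, and to our knowledge it is still the best general bound.

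\begin{theorem}\cite[Theorem 1]{DP1}\label{theorem:DP}
If a $2$-$(v,k,\la)$ design has a flag-transitive, point-imprimitive group of automorphisms, then $k\leq 2\la^2(\la-1)$ and $v\leq(2\la^2(\la-1)-2)^2$.
\end{theorem}

Devillers and Praeger followed this theorem with a question, and asked in particular for improved polynomial bounds.

\begin{question}\cite[Question 1]{DP1}\label{q1}
Can the bounds on $k$ and $v$ in Theorem~\ref{theorem:DP} be improved?
\end{question}

Later work has concerned special cases, notably $\la\leq4$ \cite{DP2} and prime $\la$ \cite{Mon2}. For symmetric designs O'Reilly-Regueiro \cite{Reg} had already obtained $k\leq\la(\la+1)$, which gives $v\leq\la^2(\la+2)$, and Montinaro \cite{Mon1} has classified the symmetric examples with $k>\la(\la-3)/2$. We answer Question~\ref{q1} by showing that the exponents $2$ and $3$ of the symmetric case hold for all designs, up to an arbitrarily small error.

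\begin{theorem}\label{theorem:main}
For each $\eps>0$ there is a constant $\kappa=\kappa(\eps)$ such that every $2$-$(v,k,\la)$ design with a flag-transitive, point-imprimitive group of automorphisms satisfies
\[
k\leq r\leq \kappa\la^{2+\eps}\qquad\text{and}\qquad v\leq b\leq \kappa\la^{3+\eps}.
\]
\end{theorem}

Our starting point is an idea of Amarra, Devillers and Praeger \cite{ADP}. Let $H$ be the group induced on a class and $K$ the group induced on $\C$. For block-transitive $G$, they count the pairs of a block separately in each orbital of $H$ and of $K$. The integrality of these counts bounds the ranks of $H$ and $K$ in terms of the Delandtsheer--Doyen parameters \cite{DD}. In Proposition~\ref{prop:HK} we make the same count at a flag. It shows that every non-trivial subdegree of $H$ and of $K$ is an integer multiple of $r/\la$, while both degrees are at most $r$. So if $r$ is much larger than $\la^2$, then the following theorem applies to both groups.

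\begin{theorem}\label{theorem:subdegrees}
Let $\eps>0$, and let $X$ be a primitive permutation group of sufficiently large degree $n$. If the non-trivial subdegrees of $X$ have a common divisor $s\geq n^{1/2+\eps}$, then $X$ is affine or $2$-transitive.
\end{theorem}

The exponent $1/2$ is best possible, as $\Sym(m)\wr\Sym(2)$ in product action shows. Common divisors of subdegrees were a main tool in the classification of flag-transitive linear spaces \cite{BDDKLS}. Our treatment of parabolic and subspace actions follows the pattern of Saxl's work \cite{Saxl} on that problem. For the other actions of groups of bounded Lie rank we give a uniform argument (Lemma~\ref{lemma:bounded}). Theorem~\ref{theorem:subdegrees} is proved in Section~\ref{sec:subdegrees} and Theorem~\ref{theorem:main} in Section~\ref{sec:proof}. Both depend on the classification of finite simple groups.

\subsection{How sharp are the bounds?}
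We have not computed $\kappa(\eps)$, although Remark~\ref{rem:explicit} gives a weaker bound on $v$ that is explicit. Nor do we claim that the exponents in Theorem~\ref{theorem:main} are optimal. The equality $r=\la(\la+1)$ holds for point-imprimitive examples with parameters $(16,6,2)$, $(45,12,3)$, $(36,8,4)$ and $(96,20,4)$, see \cite[Table 1]{DP1}, but we know of no infinite family that comes close.

\begin{question}\label{q2}
Does $r\leq\la(\la+1)$ hold for every flag-transitive, point-imprimitive $2$-design? Is $r=o(\la^2)$?
\end{question}

\section{Permutation group concepts}\label{sec:perm}

Let $X$ be transitive on a set $\Omega$ of size $n$, and let $\alpha\in\Omega$. The \emph{non-trivial subdegrees} of $X$ are the lengths of the $X_\alpha$-orbits in $\Omega\setminus\{\alpha\}$. We call $X$ \emph{$s$-divisible} if $s$ divides all of them, in which case $n\equiv1\pmod s$. We write $m_p$ and $m_{p'}$ for the $p$-part and $p'$-part of an integer $m$, and $[i]=(q^i-1)/(q-1)$ when a prime power $q$ has been specified.

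\begin{lemma}\label{lemma:tools}
Let $X$ be $s$-divisible.
\begin{enumerate}[(a)]
\item If $X_\alpha$ acts on a finite set $\TT$ that has an equivariant map to $\Omega\setminus\{\alpha\}$, then $s$ divides $|\TT|$.
\item If $R\leq X_\alpha$ and $C_X(R)\not\leq X_\alpha$, then $s$ divides $|X_\alpha:R|$.
\item If $g\in X\setminus X_\alpha$, then $s\leq|g^X|$.
\item If $s^2\geq n$, then $X$ is primitive.
\item Suppose that $X$ is primitive and affine, with translation group $V$. Then $s$ divides the index of each subgroup of $X_\alpha$ that fixes a non-zero vector of the dual space $V^*$. If $s>2\sqrt n$, then $X_\alpha$ is a primitive linear group on $V$ and on $V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each orbit in $\TT$ has length a multiple of a non-trivial subdegree, which gives (a). In (b) the group $R$ fixes a second point, and in (c) the group $C_{X_\alpha}(g)$ fixes $\alpha^g$. For (d), the size and the number of classes of a non-trivial invariant partition would both be congruent to $1$ modulo $s$, so that $n>s^2$.

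For (e), let $\rho$ be a prime dividing $s$, so that $\rho\nmid n$. A $\rho$-subgroup fixing a non-zero vector of $V^*$ also fixes one of $V$, by Maschke's theorem, and so its index in $X_\alpha$ is divisible by $s$. The first claim follows on taking Sylow subgroups. An invariant decomposition of $V$ or $V^*$ into $j\geq2$ summands gives an invariant set of $j(n^{1/j}-1)<2\sqrt n$ non-zero vectors of $V$.
\end{proof}

We use the bound $|\Out(T)|\leq\log_2|T|$ for non-abelian simple groups $T$, see \cite{Kohl}. We write $E(X)$ for the product of the components of $X$. The next lemma is a standard consequence of Clifford theory.

\begin{lemma}\label{lemma:linear}
Let $X\leq\GL_a(p)$ be irreducible and primitive, and let $c=p^a$. Then $X$ has a cyclic normal subgroup $Z$ with $|X:ZE(X)|=c^{o(1)}$ as $c\to\infty$.
\end{lemma}

\begin{proof}
Every normal subgroup of $X$ is homogeneous. Hence a maximal abelian normal subgroup $Z$ spans a field, so $Z$ is cyclic and $X_1=C_X(Z)$ has cyclic quotient of order at most $a$. Let $F$ be the Fitting subgroup of $X_1$. Its characteristic abelian subgroups lie in $Z$, so $F$ has class at most $2$ and centre $Z$. A faithful irreducible character of $F$ has degree $|F:Z|^{1/2}$, whence $|F:Z|\leq a^2$. Thus $F$ has at most $a^{O(\log a)}$ automorphisms that centralise $Z$. The group $E(X)=E(X_1)$ has $l\leq\log_2a$ components, each with at most $a\log_2c$ outer automorphisms. Since $C_{X_1}(FE(X))=Z$, we obtain $|X_1:ZE(X)|\leq a^{O(\log a)}\,l!\,(a\log_2c)^l=c^{o(1)}$.
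\end{proof}

A $2$-transitive group of large degree $n$ is either affine or almost simple. In the second case its socle $S$ is $2$-transitive and is one of the following, see \cite[Chapter 7]{Cam}.
\begin{enumerate}[(i)]
\item $A_n$;
\item $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, with $n-1$ a power of $q$;
\item $\PSL_m(q)$, with $m\geq3$ and $n=[m]$;
\item $\Sp_{2m}(2)$, with $n=2^{m-1}(2^m\pm1)$.
\end{enumerate}
In each case $\Out(S)$ and the Schur multiplier of $S$ have order $O(\log n)$.

\section{Proof of Theorem~\ref{theorem:subdegrees}}\label{sec:subdegrees}

Let $X$ be as in Theorem~\ref{theorem:subdegrees}, and suppose that it is neither affine nor $2$-transitive. We seek a contradiction for large $n$.

\begin{lemma}\label{lemma:ONS}
The group $X$ is almost simple of Lie type.
\end{lemma}

\begin{proof}
Suppose that $X$ is not almost simple. By the O'Nan--Scott theorem, either $X$ preserves a product structure $\Omega=\Delta^j$ with $j\geq2$, or $X$ has simple diagonal type with socle $T^j$ and $n=|T|^{j-1}$. In the first case, fewer than $2\sqrt n$ points differ from $\alpha$ in exactly one coordinate, and these form an $X_\alpha$-invariant set. In the second case take $1\ne g\in T$. Send each $(i,h)\in\{1,\dots,j\}\times g^{\Aut(T)}$ to the point represented by the tuple with $h$ in position $i$ and $1$ elsewhere. By Lemma~\ref{lemma:tools}(a), $s$ divides $j\,|\Out(T)|\,|g^T|$. No prime divides all the non-trivial class sizes of $T$, so $s\leq j|\Out(T)|=O(\log n)$. Both cases are impossible.

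Sporadic groups have bounded degree. If the socle is $A_m$, then some $3$-cycle moves $\alpha$, so $s<m^3$ by Lemma~\ref{lemma:tools}(c), and $n<m^6$. By \cite[Theorem 5.2A]{DM}, $\Omega$ is the set of $i$-subsets for some $i\leq6$, and $i\geq2$ as $X$ is not $2$-transitive. Then $i(m-i)=O(\sqrt n)$ is a subdegree.
\end{proof}

Let $S=\soc(X)$, defined over $\F_q$ in characteristic $p$, and let $J=S_\alpha$. Each $X_\alpha$-orbit is a union of $J$-orbits of equal length, and their number divides $|\Out(S)|=n^{o(1)}$. Hence $S$ is $s_0$-divisible for some $s_0\geq n^{1/2+\eps/2}$. In each remaining case we contradict this by showing that $s_0=O(\sqrt n\log n)$.

\begin{lemma}\label{lemma:parabolic}
The subgroup $J$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose that it is. The $BN$-rank is at least $2$, as $S$ is not $2$-transitive. Take a node outside the type of $J$, and let $q_1$ be the order of its root subgroup. The double coset of the corresponding reflection gives a subdegree with $p$-part $q_1$, so $(s_0)_p\leq q_1$. Also $q_1\leq\sqrt n$. Indeed $q_1=q$ and $n>q^2$ for untwisted groups, $q_1\leq q^3$ and $n>q^6$ for ${}^3D_4(q)$ and for $\PSU_m(q)$ with $m\geq5$, and $q_1\leq q^2$ and $n>q^4$ for the other twisted groups.

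If $J$ is conjugate to its opposite, then $|O_p(J)|$ is a subdegree, and so $s_0\leq q_1$. Otherwise $J$ is a maximal parabolic subgroup, $q_1=q$, and one of the following holds.

\emph{$S=\PSL_m(q)$ on $i$-subspaces.} By duality take $2\leq i<m/2$. Here $n\geq q^{i(m-i)}$, and $q[i][m-i]=O(q^{m-1})$ is a subdegree. This is $O(\sqrt n)$ if $i\geq3$. If $i=2$ the other subdegree is $q^4[m-2][m-3]/[2]$. Since $\gcd([2]^2,[m-3])\leq m[2]$, we get $s_0\leq mq[m-2]=O(\sqrt n\log n)$.

\emph{$S=\mathrm{P}\Omega^+_{2m}(q)$, with $m\geq5$ odd, on a class of maximal singular subspaces.} Here $n\geq q^{2m}$ and $q^{(m-1)(m-2)/2}[m]$ is a subdegree, so $s_0\leq q[m]=O(\sqrt n)$.

\emph{$S=E_6(q)$.} For the parabolic subgroups $P_1$ and $P_6$ we have $n\geq q^{16}$. The subdegrees $q(q^3+1)[8]$ and $q^8(q^4+1)[5]$ have greatest common divisor $O(q^5)$. For $P_3$ and $P_5$ we have $n\geq q^{25}$, and $q[4][5]=O(q^8)$ is a subdegree.
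\end{proof}

By the Borel--Tits theorem and the maximality of $X_\alpha$, it follows that $O_p(J)=1$. By Tits' lemma $J$ then contains no Sylow $p$-subgroup of $S$. Thus $p$ divides $n$, and $s_0$ is prime to $p$.

\begin{lemma}\label{lemma:large}
The rank of $S$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Suppose that $S$ is classical, with natural module of large dimension $m$. Some long root element moves $\alpha$, so $s_0\leq q^{8m}$ by Lemma~\ref{lemma:tools}(c), and $n\leq q^{16m}$. By Aschbacher's theorem and Liebeck's bounds on the orders of maximal subgroups \cite{Lie} (see also \cite{KL}), $J$ is reducible, or is an orthogonal subgroup of a symplectic group in even characteristic. In each case we find a set $\TT$ as in Lemma~\ref{lemma:tools}(a) with $|\TT|_{p'}=O(\sqrt n)$.

\emph{Linear groups on decompositions $U\oplus U'$, with $\dim U=i<m/2$.} Here $n\asymp q^{2i(m-i)}$. Let $\TT$ be the set of linear maps $U'\to U$ of rank $1$. The graph of such a map is a new complement to $U$, and $|\TT|=O(q^{m-1})$.

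\emph{Non-degenerate subspaces $U$ of dimension $i\leq m/2$.} Let $j=1$ for unitary groups and for orthogonal groups with $q$ odd, and let $j=2$ otherwise. Fix an isometry type of non-degenerate $j$-space occurring in $U$. Let $\TT$ consist of the pairs $(U_1,U_2)$ of subspaces of this type with $U_1\leq U$ and $U_2\leq U^\perp$, and map such a pair to $(U\cap U_1^\perp)\oplus U_2$. The formulas for the orders of the classical groups give
\[
\begin{array}{l|l|l}
 & |\TT|_{p'} & n\asymp\\ \hline
\text{unitary} & O(q^{m-2}) & q^{2i(m-i)}\\
\text{orthogonal, $q$ odd} & O(q^{\lfloor i/2\rfloor+\lfloor(m-i)/2\rfloor}) & q^{i(m-i)}\\
j=2 \text{ (so $i\geq2$)} & O(q^{m-4}) & q^{i(m-i)}
\end{array}
\]
and $|\TT|_{p'}=O(\sqrt n)$ in every row.

\emph{Non-singular points, with $S$ orthogonal and $q$ even.} Here $n\asymp q^{m-1}$. Let $\TT$ be the set of pairs consisting of an anisotropic $2$-space through $\alpha$ and another point of it. Then $|\TT|=q^{m/2}(q^{m/2-1}\pm1)/2$.

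\emph{$S=\Sp_m(q)$ on quadratic forms of one type, with $q$ even.} Here $n\asymp q^m$, and $q>2$ as $S$ is not $2$-transitive. Choose a non-zero $\zeta\in\F_q$ of absolute trace $0$. Let $Q$ be the form $\alpha$, and let $\TT=\{w\mid Q(w)=\zeta\}$. For $w\in\TT$ the form $Q+(w,\cdot)^2$ is another form of the same type, and $|\TT|=q^{m/2-1}(q^{m/2}\pm1)$.
\end{proof}

We may now take $S$ to be of fixed type, with $q$ large. For the Suzuki and Ree groups, the lists of maximal subgroups \cite[Chapter 4]{Wil} show that $|J|_{p'}=O(\sqrt n)$, and $s_0$ divides $|J|_{p'}$. The following lemma therefore completes the proof of Theorem~\ref{theorem:subdegrees}.

\begin{lemma}\label{lemma:bounded}
If $S$ is not a Suzuki or Ree group, then $s_0=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Write $S=(\bG^\sigma)'$, where $\bG$ is a simple adjoint algebraic group with Weyl group $W$, and $\sigma$ is the Frobenius map of an $\F_q$-structure. Implied constants depend only on the type of $\bG$. For a prime $\rho\ne p$, each $\sigma$-fixed finite $\rho$-subgroup of a connected reductive $\sigma$-stable group normalises a $\sigma$-stable maximal torus \cite[II.5.16]{SS}.

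\emph{Step 1: $J$ contains $\bT\cap S$ for some $\sigma$-stable maximal torus $\bT$.} As $s_0$ is large, there is a prime $\rho$ with $(s_0)_\rho>|W|_\rho$. Let $R$ be a Sylow $\rho$-subgroup of $J$, normalising $\bT$. Then $|R:R\cap\bT|$ divides $|W|$, so $C_S(R\cap\bT)\leq J$ by Lemma~\ref{lemma:tools}(b).

\emph{Step 2: the structure of $J$.} The group $\bJ=\langle\bT^h\mid h\in J\rangle$ is closed, connected, $\sigma$-stable and normalised by $J$. As it contains $\bT$, the index $|J:J\cap\bJ|$ divides $|W|$. We show that $J\cap\bJ$ also has bounded index in $\bJ^\sigma$, by a point count of the kind used in \cite{LP}.

There are $h_1,\dots,h_j\in J$, with $j\leq\dim\bG$, for which the product map $\bT^{h_1}\times\dots\times\bT^{h_j}\to\bJ$ is dominant. Let $e$ be the dimension of its domain. These maps lie in finitely many algebraic families over $\mathbb{Z}$, so the varieties considered next have bounded degree. The points at which the fibre has local dimension greater than $e-\dim\bJ$ lie in a proper closed subset, so $O(q^{e-1})$ of them are rational. Each fibre contains $O(q^{e-\dim\bJ})$ of the other rational points. The product of the groups $\bT^{h_i}\cap S$ has order $\asymp q^e$ and maps into $J\cap\bJ$. Hence $|J\cap\bJ|\asymp q^{\dim\bJ}$, as claimed.

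A non-trivial unipotent radical of $\bJ$ would have at least $q$ rational points, and so would meet $J$ non-trivially. Since $O_p(J)=1$, the group $\bJ$ is reductive. It is proper, as $n$ is large. Let $2u$ be the number of roots of $\bG$ that are not roots of $\bJ$. Then $|\bG^\sigma:\bJ^\sigma|=q^ug$, where $g\asymp q^u$ and $p\nmid g$. Thus
\begin{equation}\label{eq:n}
n=a_1q^ug/a_2\quad\text{for bounded positive integers $a_1,a_2$.}
\end{equation}

\emph{Step 3: $s_0$ divides $|W|^2(q^{2u}-1)$.} Let $\rho$ be any prime divisor of $s_0$. A Sylow $\rho$-subgroup of $J\cap\bJ$ normalises a $\sigma$-stable maximal torus $\bT_1$ of $\bJ$. Its intersection $R_0$ with $\bT_1$ has $|J:R_0|_\rho$ dividing $|W|^2$. Consider the action of $R_0$ on the $q^{2u}$ rational vectors of $\mathrm{Lie}(\bG)/\mathrm{Lie}(\bJ)$. The stabiliser $R_1$ of a non-zero vector lies in the kernel of a root of $\bG$, relative to $\bT_1$, that is not a root of $\bJ$. Hence $\dim C_\bG(R_1)>\dim C_\bJ(R_1)$. Both centralisers are $\sigma$-stable and reductive, with at most $|W|$ components, so $|C_S(R_1)|>|C_J(R_1)|$ for large $q$. By Lemma~\ref{lemma:tools}(b), $(s_0)_\rho$ divides $|W|^2|R_0:R_1|$. Summing over the orbits of non-zero vectors proves the claim.

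\emph{Step 4.} Since $s_0$ divides $n-1$, it divides $a_1q^ug-a_2$ by \eqref{eq:n}. Multiplying by $|W|^2q^u$ and using Step 3, we see that $s_0$ divides $|W|^2(a_1g-a_2q^u)$. This integer is non-zero, because $p\nmid g$ and $q>a_1$. Therefore $s_0=O(q^u)=O(\sqrt n)$.
\end{proof}

\section{Counting at a flag}\label{sec:flag}

From now on $G$ is flag-transitive on the $2$-$(v,k,\la)$ design $\D$, and preserves a non-trivial partition $\C$ with $d$ classes of size $c$. Let $C\in\C$ and put $H=G_C^C$ and $K=G^\C$. Define
\[
t=\frac r\la=\frac{v-1}{k-1},\qquad s=\frac r{\gcd(r,\la)}.
\]
Thus $s\geq t$ is the numerator of $t$. The identity \eqref{eq:count} below is classical, and the relations among the parameters are essentially those in \cite[Section 2]{DP1}. We include the short proof.

\begin{proposition}\label{prop:HK}
Every non-trivial subdegree of $H$ and of $K$ is an integer multiple of $t$, so both groups are $s$-divisible. Moreover, there are positive integers $x,y$ with the following properties.
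\begin{enumerate}[(a)]
\item $c=1+yt$, $d=1+xt$ and $k=xc+y+1=yd+x+1$.
\item Each block meets each class in $0$ or $y+1$ points. In particular $y+1$ divides $k$, and each block meets at least $d/2$ classes.
\item $xy<\la$ and $v\leq b<\la t^2$.
\item $\gcd(k,v)\leq(x+1)(y+1)$, and $\gcd(k,s)$ divides $x+y+1$.
\item $xyt<k\leq\la\gcd(k,v)\gcd(k,s)$, and hence $t<4\la\gcd(k,s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha\in B\cap C$ for a block $B$, and let $\Delta\subseteq\PP\setminus\{\alpha\}$ be $G_\alpha$-invariant. All blocks on $\alpha$ meet $\Delta$ in the same number of points, so
\begin{equation}\label{eq:count}
|\Delta|=t\,|B\cap\Delta|.
\end{equation}
This deals with the subdegrees of $H$, and gives $c-1=yt$ with $y=|B\cap C|-1$. If $\Gamma$ is a $K_C$-orbit in $\C\setminus\{C\}$, apply \eqref{eq:count} to the union of its classes. Then $|\Gamma|/t=c|\Gamma|/t-y|\Gamma|$ is an integer. Summing over $\Gamma$ gives $d-1=xt$. Now $k=1+(cd-1)/t=xyt+x+y+1$, and (a) and (b) follow.

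For (c) use $\la t=r\geq k>xyt$ and $v<tk$. By (a), $\gcd(k,c)$ divides $y+1$ and $\gcd(k,d)$ divides $x+1$. Also $s$ divides $x(c-1)=k-(x+y+1)$, which proves (d). Finally $k$ divides $vr$, and so divides $v\la s$. This gives (e), as $(x+1)(y+1)\leq4xy$.
\end{proof}

\begin{remark}\label{rem:explicit}
The Delandtsheer--Doyen parameters of $\D$ are $kx/2$ and $ky/2$. Proposition~\ref{prop:HK} gives $\Rank(K)\leq x+1$ and $\Rank(H)\leq y+1$, which are the flag-transitive forms of the rank bounds in \cite{ADP}. It also improves the exponent for $v$ in Theorem~\ref{theorem:DP} without any group theory. With $z=xy\leq\la-1$ we have $k\leq2\la(z+1)(z+2)$ and $v<k^2/z$, so $v<4\la^4(\la+1)^2/(\la-1)$.
\end{remark}

In two situations we can bound $t$ linearly in $\la$.

\begin{lemma}\label{lemma:abelian}
If $G$ has an abelian subgroup $Y$ that is regular on $\PP$, then $t<4\la$.
\end{lemma}

\begin{proof}
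Suppose first that no non-identity element of $Y$ fixes a block. Then $v$ divides $b$, so $k$ divides $r$. Hence $xyt<k\leq\la\gcd(k,s)\leq3\la xy$.

Otherwise let $B$ be a block and $1\ne w\in Y_B$. Exactly $k/|Y_B|$ blocks of the orbit $B^Y$ contain a given point $\alpha$. They are all fixed by $w$, so they contain $\alpha^w$. Thus $k\leq\la|Y_B|$. As $|Y_B|$ divides $\gcd(k,v)$, we obtain $xyt<k\leq4\la xy$.
\end{proof}

\begin{lemma}\label{lemma:2trans}
Suppose that $T\trianglelefteq G$ fixes each class of $\C$ and is $2$-transitive on it, and that $C_G(T)$ is transitive on $\C$. Then $t\leq4\la$.
\end{lemma}

\begin{proof}
We have $c>t+1>2$ or $c=t+1>2$, so $T^C$ has trivial centraliser in $\Sym(C)$. Hence each orbit of $C_G(T)$ meets each class exactly once. Call these orbits \emph{rows}. They form a $G$-invariant partition with $c$ classes of size $d$. The group $T$ acts on the rows as it does on $C$, and $T_\alpha$ fixes the row of $\alpha$ pointwise.

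Let $\alpha$ lie in a block $B$. By Proposition~\ref{prop:HK}(b) applied to the rows, $B$ meets at least $c/2$ rows, and contains a second point of the row of $\alpha$. Therefore $e=|T_\alpha:T_{\alpha B}|\leq\la$. Since $T_B$ is normal in $G_B$, all its orbits on $B$ have the same length $u$, and $u\leq y+1\leq\la$. Its orbits on the rows meeting $B$ also have length $u$. So $T_B$ has at least $c/(2u)$ orbits on rows.

The permutation character of $T$ on rows is $1+\chi$, with $\chi$ irreducible of degree $c-1$. By Frobenius reciprocity, $\chi$ occurs at least $c/(2u)-1$ times in the permutation character on the cosets of $T_B$, which has degree $ce/u$. Thus $ce\geq(c-1)(c/2-u)$, and $t\leq c-1\leq2e+2u\leq4\la$.
\end{proof}

\section{Bounding the parameters: Proof of Theorem~\ref{theorem:main}}\label{sec:proof}

By Proposition~\ref{prop:HK}(c), it is enough to show, for each $\eps>0$, that only finitely many of our designs have $t\geq\la^{1+\eps}$. Suppose that there are infinitely many. As $v<t^3$ for these, we may choose a sequence of them with $t\to\infty$. All asymptotic statements refer to this sequence, and we pass to subsequences freely. With $\delta=\eps/(1+\eps)$, every non-trivial invariant partition satisfies
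\begin{equation}\label{eq:range}
\la\leq t^{1-\delta},\qquad t<c,d\leq t^{2-\delta},\qquad s\geq\max\{c,d\}^{1/2+\delta/4}.
\end{equation}
By Lemma~\ref{lemma:tools}(d) the groups $H$ and $K$ are primitive. By Theorem~\ref{theorem:subdegrees}, \emph{each of them is affine or is one of the almost simple $2$-transitive groups listed in Section~\ref{sec:perm}}. Also, by \eqref{eq:range}, the hypotheses of Lemmas~\ref{lemma:abelian} and~\ref{lemma:2trans} never hold.

We first show by arithmetic that an affine group $H$ cannot have the same characteristic as $K$.

\begin{lemma}\label{lemma:samechar}
Suppose that $c=p^a$ with $p$ prime. Then $K$ is not affine of characteristic $p$, and $\soc(K)$ is not one of the groups {\rm(ii)--(iv)} of Section~\ref{sec:perm} in characteristic $p$.
\end{lemma}

\begin{proof}
Note that $p\nmid s$, since $s$ divides $c-1$. This excludes case (ii), where $d-1$ is a power of $p$.

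Suppose that $d=p^f$. Then $s$ divides $p^{\gcd(a,f)}-1$, and $s^2>\max\{c,d\}$ forces $a=f$. So $x=y$. Now $y+1$ divides $k-y-1=yc$, so it is a proper divisor of $c$. Hence $k/(y+1)=1+yc/(y+1)$ is prime to $p$, and $\gcd(k,v)=y+1$. Proposition~\ref{prop:HK}(e) gives $y^2t<\la(y+1)(2y+1)$. So $t<6\la$, contrary to \eqref{eq:range}.

In case (iv) we have $p=2$ and $d-1=(2^m\mp1)(2^{m-1}\pm1)$. By \eqref{eq:range}, for large $m$ each of these two factors has a common divisor greater than $2^{\delta m/3}$ with $s$, and hence with $2^a-1$. So $\gcd(a,2m)$ and $\gcd(a,2m-2)$ both exceed $\delta m/3$, and $a\geq\delta^2m^2/18$. But $c<d^2$ gives $a<4m$, a contradiction.

In case (iii), $d=[m]$ with $q=p^f$. Now $s$ divides both $p^a-1$ and $q^{m-1}-1$, and $s^2>\max\{c,d\}$ forces $c=q^{m-1}$. Thus $x/y=q/(q-1)$, so $x=qj$ and $y=(q-1)j$ for an integer $j$. As $y+1$ is prime to $j$ and divides $xc=jq^m$, it is a power of $p$. It is congruent to $1$ modulo $q-1$, so $y+1=q^e$ and $j=[e]$, where $1\leq e<m$. Then $x+y+1=q([e]+q^{e-1})$. Hence $g=\gcd(k,s)$ divides both $[e]+q^{e-1}$ and $q^{m-1}-1$. Multiplying the former by $q-1$ gives
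\[
q^{e-1}(2q-1)\equiv1\pmod g.
\]
We claim that $g=t^{o(1)}$. By Proposition~\ref{prop:HK}(e), this contradicts \eqref{eq:range}.

If $m$ is bounded, we may fix $m$ and $e$ and regard $[e]+q^{e-1}$ and $q^{m-1}-1$ as polynomials in $q$. A common complex root $\zeta$ has $|\zeta|=|2\zeta-1|=1$, so $\zeta=1$, and this is not a root of the first polynomial. So $g$ divides a fixed non-zero resultant.

If $m\to\infty$, the pigeonhole principle gives integers $i,h$ with $1\leq i\leq\lceil\sqrt m\,\rceil$, $|h|\leq\sqrt m$ and $i(e-1)\equiv h\pmod{m-1}$. Then $(2q-1)^iq^h\equiv1\pmod g$, while $(2q-1)^iq^h\ne1$. Hence $g\leq(2q)^{i+|h|}=q^{O(\sqrt m)}$. Since $t>q^{(m-1)/2}$, the claim follows.
\end{proof}

Let $N$ be the kernel of the action of $G$ on $\C$.

\begin{lemma}\label{lemma:kernel}
We may choose $\C$ so that $N\ne1$.
\end{lemma}

\begin{proof}
Suppose that $N=1$, so that $G\cong K$ and $H$ is a quotient of $K_C$. If $K$ is affine, its socle is a normal subgroup of $G$ of order $d$, and we replace $\C$ by the set of its orbits on points. It remains to exclude cases (i)--(iv) for $K$.

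In case (i), $K_C$ is alternating or symmetric of degree $d-1$. So $H$ is $2$-transitive with $c=d-1$. This is impossible, as $s$ divides both $c-1$ and $d-1$. In case (iv), $K_C=\mathrm{O}^\pm_{2m}(2)$, which has no affine or $2$-transitive quotient of large degree.

In cases (ii) and (iii), let $p$ be the characteristic and let $Q$ be the unipotent radical of $\soc(K)_C$. By Lemma~\ref{lemma:samechar}, $c$ is not a power of $p$, so $Q$ acts trivially on $C$. In case (ii), $s$ is a power of $p$ dividing $|K_C:Q|$, and so $s=O(\log d)$, which is false. In case (iii), the abelian chief factors of $K_C/Q$ have order less than $q$, and $q<\sqrt d<c$. So $H$ is not affine. It therefore has socle $\PSL_{m-1}(q)$ and degree $c=[m-1]$. Then $s\leq\gcd(c-1,qc)\leq q<\sqrt d$, contrary to \eqref{eq:range}.
\end{proof}

From now on $N\ne1$. A minimal normal subgroup of $G$ contained in $N$ induces $\soc(H)$ on $C$.

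\begin{lemma}\label{lemma:Haffine}
The group $H$ is affine.
\end{lemma}

\begin{proof}
Otherwise $T=\soc(H)$ is simple and $2$-transitive, and $G$ has a minimal normal subgroup $M\cong T^j$ inside $N$. Exactly one simple factor of $M$ acts non-trivially on each class. As $K$ is primitive, $j=1$ or $j=d$.

Suppose that $j=d$, and let $B$ be a block meeting $C$. It meets at least $d/2-1$ other classes, each in a proper subset. So $B$ has at least $2^{d/2-1}>\la$ images under the pointwise stabiliser $M_{(C)}$. All of them contain $B\cap C$, which has at least two points, a contradiction.

So $M\cong T$. By Lemma~\ref{lemma:2trans}, $C_G(M)$ is intransitive on $\C$, and therefore lies in $N$. Then $K$ is a section of $\Out(T)$, and $d=O(\log c)$. This contradicts \eqref{eq:range}.
\end{proof}

Write $c=p^a$, and let $M$ be the group of all elements of $N$ that induce a translation on every class. This is an elementary abelian normal subgroup of $G$. It is transitive on each class, and $C_N(M)=M$. Let $A=\mathrm{Hom}(M,\F_p)$, and let $A_C\leq A$ be the annihilator of $M_{(C)}$. Then $A$ is the sum of the $A_C$. Each $A_C$ is dual to the translation group of $H$, so it has dimension $a$, and $G_C$ is irreducible and primitive on it by Lemma~\ref{lemma:tools}(e).

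\begin{lemma}\label{lemma:module}
\begin{enumerate}[(a)]
\item $A_C\cap A_{C'}\ne0$ for all classes $C,C'$.
\item Every normal subgroup of $G$ contained in $N$ is homogeneous on $A$.
\item $\dim A=O(\log^3t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C\ne C'$, and let $B$ be a block meeting both classes. As above, $B$ has at most $\la$ images under $M_{(C)}$. So an $M_{(C)}$-orbit that meets $B\cap C'$ has at most $\la(y+1)<c$ points. Thus $M_{(C)}$ is intransitive on $C'$, which means that $M_{(C)}M_{(C')}\ne M$.

(b) By Clifford's theorem such a subgroup is homogeneous on each $A_C$, and by (a) the isomorphism type of its constituents does not depend on $C$.

(c) Fix $C$ and a hyperplane $\Pi$ of $A_C$. Given $C'$, choose $0\ne f\in A_C\cap A_{C'}$. The $G_C$-orbit of $f$ contains a basis of $A_C$, and no image of this basis under $G_C$ lies in $\Pi$. Hence $f^g\notin\Pi$ for a proportion at least $1/a$ of the elements $g\in G_C$. It follows that $A_C\cap A_{C'}\not\leq\Pi$ for a proportion at least $1/a$ of all classes $C'$.

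Now choose $j=\lceil a\ln v\rceil$ classes $C_1,\dots,C_j$ independently and uniformly at random. The probability that $\Pi$ contains every $A_C\cap A_{C_i}$ is at most $(1-1/a)^j\leq1/v$. There are fewer than $v$ pairs $(C,\Pi)$, so for some choice this happens for none of them. Then every $A_C$ lies in $A_{C_1}+\dots+A_{C_j}$, and $\dim A\leq aj$.
\end{proof}

\begin{lemma}\label{lemma:faithful}
We have $C_G(M)=M$.
\end{lemma}

\begin{proof}
Otherwise $C_G(M)$ is transitive on $\C$. Then the groups $M_{(C)}$ all coincide, so they are trivial. Hence $M$ has order $c$ and is a minimal normal subgroup of $G$. Let $Y$ be the preimage of $\soc(K)$ in $C_G(M)$. It is normal in $G$, transitive on points, and a central extension of $M$ by $\soc(K)$.

If $K$ is affine, then $p\nmid d$ by Lemma~\ref{lemma:samechar}. So $Y$ is abelian and regular, contrary to Lemma~\ref{lemma:abelian}.

Thus $S=Y'$ is quasisimple. The Schur multiplier of $\soc(K)$ has order less than $c$, so $M\not\leq S$, and therefore $Y=M\times S$. Suppose that $S$ is transitive on points. Then $C_G(S)$ is semiregular and lies in $N$, so it equals $M$. Hence $G/Y$ embeds in $\Out(S)$. As $Y$ centralises $M$, a point stabiliser of $H$ is a quotient of $G/Y$, and $s=O(\log d)$. This contradicts \eqref{eq:range}.

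So $S$ is intransitive on points. Then $S_C$ is intransitive on $C$, and hence trivial on $C$ as $H$ is primitive. The $S$-orbits thus form a $G$-invariant partition, with $S$ acting $2$-transitively on each class and $M\leq C_G(S)$ permuting the classes transitively. This contradicts Lemma~\ref{lemma:2trans}.
\end{proof}

Thus $L=G/M$ acts faithfully on $A$. Put $L_0=N/M$, so that $L/L_0\cong K$.

\begin{lemma}\label{lemma:centraliser}
The group $C_L(L_0)$ is not contained in $L_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:module}(b), the $A_C$ are faithful and pairwise isomorphic $L_0$-modules. Let $X$ be the normaliser of $L_0$ in $\GL(A_C)$. Since $L$ permutes the modules $A_C$, every automorphism of $L_0$ induced by $L$ is induced by $X$. Also $X$ contains the group induced by $G_C$, so it is irreducible and primitive.

Suppose that $C_L(L_0)\leq L_0$. Then $K$ is a section of $X/L_0C_X(L_0)$. Each component of $X$ either lies in $L_0$ or centralises it. So by Lemma~\ref{lemma:linear}, $K$ has a cyclic normal subgroup of index $t^{o(1)}$. This subgroup is non-trivial because $|K|>t$, and hence it is regular on $\C$. Therefore $s\leq|K_C|=t^{o(1)}$, a contradiction.
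\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:main}$]
By Lemma~\ref{lemma:centraliser}, the image of $C_L(L_0)$ in $K$ contains $\soc(K)$. Let $Y$ be the preimage of $\soc(K)$ in $C_L(L_0)$, and let $Z=Y\cap L_0=Z(L_0)$. Then $Y$ is normal in $L$, the subgroup $Z$ is central in $Y$, and $Y/Z\cong\soc(K)$. By Lemma~\ref{lemma:module}, $Z$ is cyclic of order prime to $p$, and $D=\dim A=O(\log^3t)$.

Suppose that $K$ is almost simple. Then $Y'$ is quasisimple and faithful on $A$, so $\soc(K)$ has a non-trivial projective representation of degree at most $D$ in characteristic $p$. By Lemma~\ref{lemma:samechar}, $\soc(K)$ is either alternating or of Lie type in a characteristic other than $p$. For the groups (i)--(iv), such a representation has degree at least a fixed positive power of $d$, see \cite{LS} and \cite[Section 5.3]{KL}. This is a contradiction.

So $K$ is affine. Its translation group $V=Y/Z$ has order a power of a prime $q$, and $q\ne p$ by Lemma~\ref{lemma:samechar}. Thus $Y$ is a $p'$-group. If $Y$ is non-abelian, then $Z(Y)=Z$ because $K_C$ is irreducible on $V$, and $Y'$ has order $q$. An absolutely irreducible constituent of $A$ on which $Y'$ is non-trivial then has degree $\sqrt d>D$, which is impossible.

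Hence $Y$ is abelian. Let $\Lambda$ be the set of linear characters of $Y$ that occur in $A\otimes\overline{\F}_p$. It has at most $D$ elements, is invariant under $L$ and under $\chi\mapsto\chi^p$, and generates the character group of $Y$. By Lemma~\ref{lemma:module}(b), the restrictions of its elements to $Z$ form a single orbit under $\chi\mapsto\chi^p$.

If two distinct elements $\chi,\chi'$ of $\Lambda$ agree on $Z$, then $\chi^{-1}\chi'$ is a non-trivial character of $V$ whose $K_C$-orbit has length at most $D^2$. So $s\leq D^2$ by Lemma~\ref{lemma:tools}(e). Otherwise $\Lambda$ is itself a single orbit under $\chi\mapsto\chi^p$. Then each of its elements is faithful, so $|L:C_L(Y)|\leq D$ and $s\leq|K_C|\leq D$. In both cases $t\leq s=O(\log^6t)$. This final contradiction proves the theorem.
\end{proof}

\end{document}
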